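# A short proof that k-total reward games have positional saddle points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boros, Elbassioni, Gurvich and Makino proved that, for every $k$, a $k$-total reward game on a finite graph has a saddle point in uniformly optimal pure stationary strategies. We give a proof of about one page, using only the contraction principle and elementary algebra of power series. The proof treats all $k$, finite and infinite values, randomized history-dependent opponents, and chance moves at once. We also give short proofs of the other theorems of their paper.

## 1. The theorem

A *game* has a finite set $V$ of positions, each owned by Min or Max. At position $v$ the owner chooses a move $e$ from a finite nonempty set $E_v$; these sets are disjoint. Min pays Max $r(e)\in\mathbb R$, and the next position is drawn from a probability vector $P_e\in\mathbb R^V$. Put $R=\max_e|r(e)|$.

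The *BW-games* of [3] are the deterministic games, in which the moves are the arcs of a digraph. A random position can be modelled as a position with a single move.

Strategies may be randomized and history-dependent. An initial position $v_0$ and a pair of strategies determine a random play $v_0,e_0,v_1,e_1,\dots$ and its *reward sequence* $a_t=\mathbb E\,r(e_t)$, $t\ge0$. Let $M$ be the partial-sum operator, $(Ma)_t=a_0+\dots+a_t$. For $k\ge 0$, the *$k$-total reward* is

$$
\phi^{(k)}(a)=\liminf_{T\to\infty}\frac1T\sum_{t<T}(M^ka)_t
=\liminf_{T\to\infty}\frac{(M^{k+1}a)_{T-1}}{T}\in[-\infty,+\infty].
$$

Thus $\phi^{(0)}$ is the mean payoff and $\phi^{(1)}$ is the total reward.

A *profile* $\pi$ chooses one move $\pi(v)\in E_v$ at every position. It is the same thing as a pair of pure stationary (or *positional*) strategies.

**Theorem 1.** *Every game has a profile $\pi$ and constants $C_1,C_2,\dots$ with the following property. Fix any initial position. Let $a^*$ be the reward sequence of $\pi$, and let $a$ be that of any pair of strategies. Then, for all $m\ge1$ and $t\ge0$,*

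$$
\begin{aligned}
(M^ma)_t&\ge (M^ma^*)_t-C_m &&\text{if Max follows }\pi,\\
(M^ma)_t&\le (M^ma^*)_t+C_m &&\text{if Min follows }\pi.
\end{aligned}\tag{1}
$$

*In particular, $\pi$ is a saddle point for $\phi^{(k)}$ among all strategies, for every initial position and every $k\ge0$.*

The last sentence follows from (1) by taking $m=k+1$, dividing by $t+1$, and taking lower limits. For BW-games it is the main theorem of [3].

## 2. Previous proofs and what is new

The case $k=0$ is due to Gillette [7] and Liggett and Lippman [9]; see also Ehrenfeucht and Mycielski [5]. The total reward, $k=1$, was studied by Thuijsman and Vrieze [13]. Positional saddle points for it follow from Gimbert and Zielonka [8] in the deterministic case, and were obtained with chance moves in [4].

For general $k$, I know of two earlier routes.

1. **The proof in [3].** It first obtains a saddle point among positional strategies by comparison with a discounted game. To handle other strategies, it decomposes an arbitrary play into lassos and uses binomial identities to compute the effect of deleting a cycle. It then estimates "good" and "bad" lassos, with separate arguments for finite and infinite values.

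2. **Sensitive optimality.** Some profile is optimal for all discount factors close to $1$ [2, 9]. After fixing either player's part of it, one can apply Sladký's theorem [12] that the sensitive discount and sensitive averaging criteria agree in finite Markov decision processes. The difficulty then lies in that theorem. Its proof extends the Laurent expansion of the discounted value [10, 14] to a recurrence formula for expected rewards, and derives optimality conditions for both families of criteria.

The case of chance moves with $k>1$ is listed as open in [3]. Theorem 1 covers it, but so does the second route, and I claim no priority for that extension. Recent work [1, 6] bounds the discount thresholds for sensitive and Blackwell optimality. Theorem 1 needs no such bounds.

**What is new is the proof**, specifically Lemma 2 and the identity (2) behind it. This lemma replaces the whole analysis of plays in the first route, and Sladký's theorem in the second. It requires no cycle decomposition, binomial identities, Laurent coefficients, lexicographic optimality equations, or structure theory of Markov chains. Nor does it distinguish finite from infinite values.

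The other two ingredients are classical and are proved below in a few lines each. One is the choice of $\pi$, which follows Shapley [11] and Blackwell [2]. The other is a telescoping sum, a form of Veinott's comparison identity [14].

## 3. The proof

We identify a sequence $a$ with its power series $A(z)=\sum_t a_tz^t$. Applying $M$ is then division by $1-z$.

**Lemma 2.** *Let $s_1,\dots,s_N$ be real rational functions with no pole at $0$, each nonnegative along a sequence of points increasing to $1$. Let $X_1,\dots,X_N$ be power series with coefficients in $[0,1]$. Suppose that*

$$B=s_1X_1+\dots+s_NX_N$$

*has coefficients in $[-K,K]$. Then, for every $m\ge1$, the coefficients of $B/(1-z)^m$ are bounded below by a constant depending only on $m$, $K$ and the $s_i$.*

*Proof.* Take a common denominator of the $s_i$, remove all its factors $1-z$, and rescale it to a polynomial $d$ with $d(1)=1$. Put

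$$h=\frac{1-d}{1-z},\qquad Q=1-(1-d)^m .$$

Both are polynomials, $d$ divides $Q$, and $Q(1)=1$. Since $1=(1-z)^mh^m+Q$, we have

$$
\frac{B}{(1-z)^m}=h^mB+\sum_i f_iX_i,
\qquad\text{where } f_i=\frac{Q\,s_i}{(1-z)^m}.\tag{2}
$$

The coefficients of $h^mB$ are bounded in terms of $K$ and the polynomial $h^m$. It now suffices to show that each $f_i$ has only finitely many negative coefficients, since every coefficient of $f_iX_i$ is at least their sum.

Because $d$ divides $Q$, a nonzero $f_i$ has the form $g(z)/(1-z)^j$, where $j\in\mathbb Z$ and $g$ is a polynomial with $g(1)\ne0$. The sign condition on $s_i$ and $Q(1)=1$ give $g(1)>0$.

If $j\le0$, then $f_i$ is a polynomial. If $j=1$, its coefficients are eventually equal to $g(1)>0$. If $j>1$, they are iterated partial sums of such a sequence, so they tend to $+\infty$. ∎

*Proof of Theorem 1.*

**Choosing $\pi$.** For $0<\beta<1$, consider the equations

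$$u_v=\operatorname*{opt}_{e\in E_v}\bigl(r(e)+\beta\,P_e\cdot u\bigr)\qquad(v\in V),$$

where opt is max at Max's positions and min at Min's. The right side is a contraction of $\mathbb R^V$ in the maximum norm, so there is a solution $u^\beta$. Choose a profile attaining all the optima. There are finitely many profiles, so one profile $\pi$ is chosen along a sequence $\beta_j\uparrow1$.

Let $P$ be the stochastic matrix with rows $P_{\pi(v)}$, let $\rho_v=r(\pi(v))$, and put

$$U(z)=\sum_{t\ge0}z^tP^t\rho=(I-zP)^{-1}\rho\qquad(|z|<1).$$

The entry $U_v$ is the power series of the reward sequence of $\pi$ from $v$. It is a rational function by Cramer's rule. Since $u^{\beta_j}=\rho+\beta_jPu^{\beta_j}$, we have $u^{\beta_j}=U(\beta_j)$. Hence the rational functions

$$s_e(z)=r(e)+z\,P_e\cdot U(z)-U_v(z)\qquad(e\in E_v)$$

satisfy $s_e(\beta_j)\ge0$ for Min's moves and $s_e(\beta_j)\le0$ for Max's moves. For the moves of $\pi$ they vanish identically.

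**Comparing with any other play.** Fix $v_0$ and any pair of strategies, and let $X_e(z)=\sum_t\Pr(e_t=e)\,z^t$. For $|z|<1$,

$$\mathbb E\,s_{e_t}(z)=a_t+z\,\mathbb E\,U_{v_{t+1}}(z)-\mathbb E\,U_{v_t}(z).$$

Multiply by $z^t$ and sum over $t$. The terms involving $U$ telescope, leaving

$$\sum_e s_e(z)X_e(z)=A(z)-U_{v_0}(z)=\sum_t(a_t-a^*_t)z^t.\tag{3}$$

The coefficients on the right lie in $[-2R,2R]$.

If Max follows $\pi$, then each move $e$ of Max has $s_e=0$ or $X_e=0$. Only Min's moves remain in (3), and Lemma 2 gives the first line of (1). If Min follows $\pi$, only Max's moves remain, and Lemma 2 applied to the functions $-s_e$ gives the second line. The functions $s_e$ depend on neither $v_0$ nor the pair of strategies, so the same is true of the constants. ∎

This completes the proof of the main theorem.

## 4. The other results of [3]

Nothing in this section is needed for Theorem 1. We recover the remaining theorems of [3]: positional best responses, the embedding of level $k$ into level $k+1$, and an explicit discount factor.

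**Corollary 3 (best responses).** *Every positional strategy has a positional response that is best among all strategies, for every initial position and every $k$. Hence a profile that is a saddle point against positional deviations is a saddle point against all deviations.*

*Proof.* At the positions of the player whose strategy is fixed, delete all moves that the strategy does not choose. Apply Theorem 1 to the resulting game. ∎

From now on the game is a BW-game with $n$ positions, and $\|\cdot\|$ is the supremum norm. Call a sequence $c$ a *lasso* if there are $p\ge0$ and $q\ge1$ with $p+q\le n$ and $c_{t+q}=c_t$ for all $t\ge p$. The reward sequence of a profile is a lasso, and $p,q$ can be chosen so that the first $p+q$ arcs of the play are distinct.

For a lasso $c$, the number $\mu(c)=\phi^{(0)}(c)$ is its mean over a period. From $(Mc)_{t+q}-(Mc)_t=q\mu(c)$ for $t\ge p$ we obtain:

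> **(L)** If $\mu(c)=0$, then $Mc$ is a lasso with the same $p,q$, and $\|Mc\|\le n\|c\|$. Otherwise, for every $j\ge1$, the sequence $M^jc$ tends to infinity with the sign of $\mu(c)$.

In particular, for a lasso the lower limit defining $\phi^{(k)}$ is a limit in $[-\infty,+\infty]$.

**Remark.** By (1) and the existence of this limit, the profile of Theorem 1 remains optimal in a BW-game if either player uses $\limsup$ instead of $\liminf$. Also, (1) holds for each individual play consistent with the relevant player's part of $\pi$, because a pure strategy of the opponent produces that play. So the expectation may be taken after the limit instead of before it. These are the variants mentioned in [3].

**Proposition 4 (embedding).** *Subdivide each arc $e$ into two arcs with rewards $r(e)$ and $-r(e)$, in this order. Let $a$ and $\tilde a$ be the reward sequences of a profile in the old and new games, from the same original position. Then*

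$$\phi^{(k+1)}(\tilde a)=2^{k-1}\phi^{(k)}(a).$$

*Hence, at the original positions, the old $k$-total game and the new $(k+1)$-total game have the same positional saddle points.*

*Proof.* We have $\tilde A(z)=(1-z)A(z^2)$. Put $F(z)=\sum_tF_tz^t=A(z)/(1-z)^{k+1}$. Then

$$\frac{\tilde A(z)}{(1-z)^{k+2}}=(1+z)^{k+1}F(z^2).$$

So, for $t\ge k+1$,

$$(M^{k+2}\tilde a)_t=\sum_{\substack{0\le j\le k+1\\ j\equiv t\ (\mathrm{mod}\ 2)}}\binom{k+1}{j}F_{(t-j)/2}.$$

The weights are positive and sum to $2^k$. By (L), each $F_{(t-j)/2}/t$ tends to $\phi^{(k)}(a)/2$. This proves the formula, and Corollary 3 gives the last assertion. ∎

The final argument is a condensed form of the one in [3], which builds on Zwick and Paterson [15].

**Proposition 5 (explicit discount factor).** *Suppose $R>0$. Let $\varepsilon$ be the least positive number of the form $\sum_e\lambda_er(e)$ with integers $|\lambda_e|\le n^{k+1}$. If*

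$$0<1-\beta<\frac{\varepsilon}{4n^{k+3}R},$$

*then every profile that is a saddle point for the discounted payoff $(1-\beta)A(\beta)$ is a saddle point for $\phi^{(k)}$.*

*Proof.* Let $a,b$ be reward sequences of profiles, with power series $A,B$, such that $\phi^{(k)}(a)>\phi^{(k)}(b)$. By Corollary 3 it suffices to show that $A(\beta)>B(\beta)$.

Let $\ell\le k$ be least such that $\phi^{(\ell)}(a)$ and $\phi^{(\ell)}(b)$ are not both zero. By (L), $M^\ell a$ and $M^\ell b$ are lassos of norm at most $n^\ell R$. The difference $\delta=\phi^{(\ell)}(a)-\phi^{(\ell)}(b)$ is positive. This is clear if $\ell=k$. If $\ell<k$ and $\delta\le0$, then $\phi^{(\ell)}(a)<0$ or $\phi^{(\ell)}(b)>0$. By (L), this gives $\phi^{(k)}(a)=-\infty$ or $\phi^{(k)}(b)=+\infty$, a contradiction.

Let $p,q$ be the parameters of $a$, and let $q'$ be the cycle length for $b$. The number

$$q\,\phi^{(\ell)}(a)=\sum_{t=p}^{p+q-1}(M^\ell a)_t$$

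is a combination of the rewards $a_0,\dots,a_{p+q-1}$ of distinct arcs. Its coefficients are integers in $[0,n^\ell]$, being bounded by entries of the $(\ell+1)$st power of a $0/1$ matrix of order at most $n$. The same holds for $b$. Thus $qq'\delta\ge\varepsilon$, and so $\delta\ge\varepsilon/n^2$.

For a lasso $c$ with power series $C$, let $D$ be the power series of $M(c-\mu(c))$. By (L), its coefficients are at most $2n\|c\|$ in absolute value. Therefore

$$|(1-\beta)C(\beta)-\mu(c)|=(1-\beta)^2|D(\beta)|\le2n\|c\|(1-\beta).$$

Applying this to $c=M^\ell a$ and $c=M^\ell b$ gives

$$(1-\beta)^{1-\ell}\bigl(A(\beta)-B(\beta)\bigr)\ge\frac{\varepsilon}{n^2}-4n^{k+1}R(1-\beta)>0.\qquad∎$$
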